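\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SPos}{\mathcal{SP}}
\newcommand{\BPos}{\mathcal{BP}}
\newcommand{\SSos}{\mathcal{S}\Sigma}
\newcommand{\BSos}{\mathcal{B}\Sigma}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\trop}{trop}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Superdominance of power sums]{Superdominance of power sums without tropicalization}
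\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acevedo, Blekherman, Debus and Riener proved that $p_\la\ge p_\mu$ holds on the nonnegative orthant of every dimension exactly when $\la$ superdominates $\mu$. We give a self-contained proof of this theorem, including its sum of squares form, in less than a page. Necessity comes from comparing the degrees of two univariate polynomials, and sufficiency from two identities and one induction. We also give short proofs of two companion theorems of the same authors: the separation of the limit cones of nonnegative forms and of sums of squares, and the description of the tropical Vandermonde cell.
\end{abstract}

\maketitle

\section{Introduction}

Many classical inequalities compare two products of power sums and are valid in every number of variables. Lyapunov's inequality and the monotonicity of $\ell^p$-norms are the basic examples \cite[Sec.~2.9 and 2.10]{HLP}, and ratios of such products were studied by Reznick \cite{Rez}. Cuttler, Greene and Skandera showed that, once each power sum is divided by the number of variables, the valid comparisons are given by the dominance order \cite[Theorem~4.2]{CGS}. Without this normalization the answer is a different order. It was found by Acevedo, Blekherman, Debus and Riener, who named it the \emph{superdominance order} \cite[Theorem~2.3]{ABDR}.
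\smallskip

Their proof, the only one we know of, is geometric. To show that an inequality forces superdominance, they first compute the tropicalization of the \emph{Vandermonde cell} by the method of Blekherman and Raymond \cite{BR}. This uses closure under Hadamard products, a tropical Farkas lemma and an enumeration of extreme rays. They then write the inequality as a combination of facets, check that the multipliers are integers, and return to partitions through a fusion lemma and a cancellation lemma. For the other direction they determine the covering relations of the order and apply results of Brylawski \cite{Bry} and of Frenkel and Horv\'ath \cite{FH}.
\smallskip

We prove the theorem directly from the definition of the order, using none of these results. After fixing notation we state it precisely and explain where the ingredients come from.

\subsection{Background and notation}
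Let $p_k=X_1^k+\dots+X_n^k$. For a finite sequence $a=(a_1,\dots,a_l)$ of positive integers, sorted or not, put $p_a=p_{a_1}\cdots p_{a_l}$. We write $\la\vdash d$ if $\la$ is a partition of $d$, and $2\la$ for the partition obtained by doubling each part. Thus $p_{2\la}=p_\la(X_1^2,\dots,X_n^2)$. We abbreviate $\{1,\dots,n\}$ to $[n]$.

\begin{definition}\label{def:sd}
Let $\la,\mu\vdash d$ have parts $a_1\le\dots\le a_l$ and $b_1\le\dots\le b_m$, listed in \emph{increasing} order. Put $A_j=a_1+\dots+a_j$ and $B_j=b_1+\dots+b_j$. Then $\la$ \emph{superdominates} $\mu$, written $\la\succeq\mu$, if $A_j\le B_j$ for all $j\le\min(l,m)$.
\end{definition}

\subsection{Main results in detail}
Section \ref{sec:sd} contains the whole proof of the main theorem. Our statement combines \cite[Theorem~2.3]{ABDR} with the sum of squares refinement in \cite[Sec.~2.2]{ABDR}.

\begin{mainthm}
For $\la,\mu\vdash d$ the following are equivalent:
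\begin{enumerate}
\item[(i)] $\la\succeq\mu$;
\item[(ii)] $p_{2\la}-p_{2\mu}$ is a sum of squares in $\R[X_1,\dots,X_n]$ for every $n$;
\item[(iii)] $p_\la\ge p_\mu$ on $\R^n_{\ge0}$ for every $n$.
\end{enumerate}
\end{mainthm}

The main saving is in (iii)$\Rightarrow$(i). At the point with one coordinate equal to $s$ and $s^t$ coordinates equal to $1$, the power sum $p_k$ has degree $\max(k,t)$ in $s$. The choice $t=a_j$ gives $A_j\le B_j$ in one line. Comparing degrees at points with two distinct coordinates is the standard way to prove such converses for normalized polynomials (see \cite{CGS,MS}), and we do not claim that the test points are new. Our observation is that they can replace the entire tropical argument.

For (i)$\Rightarrow$(ii) we merge large parts, as is done in \cite{ABDR}, and then use the transfers familiar from Muirhead's theorem \cite[Sec.~2.18--2.19]{HLP}. Each transfer is made where $B_j-A_j$ is largest, so we need no information about covering relations. For products with equally many factors, McSwiggen and Sahi \cite[Sec.~1.2]{MS} recently gave a brief proof of the pointwise inequality from the Schur-convexity of symmetric convex functions. That argument does not address sums of squares or the converse.
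\smallskip

The other two sections treat companion theorems of \cite{ABDR} and are not needed for Theorem \ref{thm:main}. In Section \ref{sec:cones} we show that the limit cones of sums of squares are semialgebraic, while those of nonnegative forms are not (Theorem \ref{thm:cones}). In Section \ref{sec:trop} we compute the tropical Vandermonde cell by lifting each of its points explicitly (Theorem \ref{thm:trop}). We do not revisit the quartic test sets, the explicit examples, or the tropicalized dual cones of \cite{ABDR}.

\section{Superdominance order}\label{sec:sd}

In this section we prove the main theorem. We record two identities first, and then give the three implications.

\begin{theorem}\label{thm:main}
For $\la,\mu\vdash d$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\la\succeq\mu$;
\item[(ii)] $p_{2\la}-p_{2\mu}$ is a sum of squares in $\R[X_1,\dots,X_n]$ for every $n$;
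\item[(iii)] $p_\la\ge p_\mu$ on $\R^n_{\ge0}$ for every $n$.
\end{enumerate}
\end{theorem}

\subsection{Two identities for power sums}
Write $f\sqsupseteq g$ if $(f-g)(X_1^2,\dots,X_n^2)$ is a sum of squares, possibly zero. This relation is transitive, and it is preserved when both sides are multiplied by a power sum. For positive integers $a,b$ we have
\begin{align}
p_ap_b-p_{a+b}&=\sum_{i\ne k}X_i^aX_k^b\ \sqsupseteq\ 0,\label{eq:merge}\\
p_ap_b-p_{a+1}p_{b-1}&=\sum_{i<k}(X_iX_k)^a(X_i-X_k)(X_i^{b-a-1}-X_k^{b-a-1})\ \sqsupseteq\ 0\qquad\text{if }a<b.\label{eq:transfer}
\end{align}
Both equalities follow by expanding. Each summand in \eqref{eq:transfer} is $(X_i-X_k)^2$ times a polynomial with nonnegative coefficients, and every monomial becomes a square when the variables are squared. This gives the two relations $\sqsupseteq0$.

\subsection{Proof of Theorem \ref{thm:main}}
We keep the notation of Definition \ref{def:sd}.

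\begin{proof}
(iii)$\Rightarrow$(i). Fix $j\le\min(l,m)$ and put $t=a_j$. For a positive integer $s$ let
\[
x=(s,\underbrace{1,\dots,1}_{s^t}),\qquad\text{so that}\qquad p_k(x)=s^k+s^t.
\]
Then $p_\la(x)$ and $p_\mu(x)$ are polynomials in $s$ with positive leading coefficients. Since $p_\la(x)\ge p_\mu(x)$ for all $s$, the degree of the first is at least the degree of the second. This is the first inequality in
\[
jt+(d-A_j)=\sum_{i=1}^l\max(a_i,t)\ \ge\ \sum_{i=1}^m\max(b_i,t)\ \ge\ jt+(d-B_j).
\]
The equality holds because $a_i\le t$ for $i\le j$ and $a_i\ge t$ for $i>j$. For the last inequality, bound the first $j$ terms below by $t$ and the others by $b_i$. Hence $A_j\le B_j$.
\medskip

(i)$\Rightarrow$(ii). We must show $p_a\sqsupseteq p_b$. We have $l\ge m$, since otherwise $d=A_l\le B_l<d$. By \eqref{eq:merge} we may replace $a_m,\dots,a_l$ by their sum. Now $a$ and $b$ both have length $m$, and the gaps $D_j=B_j-A_j$ are nonnegative, with $D_0=D_m=0$.

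We use induction on $\sum_jD_j$, allowing $a$ to be unsorted. If all gaps vanish then $a=b$. Otherwise let $j$ be the first index at which $D_j$ is largest. Then $0<j<m$ and $D_{j-1}<D_j\ge D_{j+1}$. As $b$ is sorted, this gives
\[
a_j<b_j\le b_{j+1}\le a_{j+1}.
\]
Let $a'$ be obtained from $a$ by replacing $(a_j,a_{j+1})$ with $(a_j+1,a_{j+1}-1)$. Its entries are positive, and $p_a\sqsupseteq p_{a'}$ by \eqref{eq:transfer}. The replacement lowers the positive gap $D_j$ by one and changes no other gap, so $p_{a'}\sqsupseteq p_b$ by induction.
\medskip

(ii)$\Rightarrow$(iii). For $x\in\R^n_{\ge0}$, evaluate $p_{2\la}-p_{2\mu}$ at $(\sqrt{x_1},\dots,\sqrt{x_n})$.
\end{proof}

\begin{example}
The partitions $(5,1)$ and $(2,2,2)$ are incomparable. At the test points, $p_5p_1$ and $p_2^3$ have degrees $7$ and $6$ for $t=2$, and degrees $10$ and $15$ for $t=5$. On the other hand $(2,1,1)\succeq(2,2)$, and the proof gives $p_1^2p_2\sqsupseteq p_1p_3\sqsupseteq p_2^2$.
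\end{example}

\begin{remark}
The number of variables has to grow with $s$. For fixed $n$ we have $M^k\le p_k(x)\le nM^k$ on $\R^n_{\ge0}$, where $M=\max_ix_i$. So $p_\la/p_\mu$ stays between two positive constants, and a comparison of degrees gives no information.
\end{remark}

\section{Limit cones}\label{sec:cones}

In this section we compare nonnegativity and sums of squares for arbitrary linear combinations of the $p_\la$. Let $V_{2d}$ be the real vector space with basis $\{p_\la:\la\vdash2d\}$. An element of $V_{2d}$ defines a form in $n$ variables for each $n$, and for $n\ge2d$ this form determines the element.

The cone $\SPos_{2d}$ consists of the elements that are nonnegative for every $n$, and $\SSos_{2d}$ of those that are sums of squares for every $n$. Setting a variable to zero preserves both properties, so it is enough to require them for all large $n$. The even symmetric cones $\BPos_{2d}$ and $\BSos_{2d}$ are the intersections of these cones with the span of $\{p_{2\la}:\la\vdash d\}$.

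\begin{theorem}[{\cite[Sec.~3.4]{ABDR}}]\label{thm:cones}
The cones $\SSos_{2d}$ and $\BSos_{2d}$ are semialgebraic. The cones $\SPos_{2d}$ for $d\ge2$ and $\BPos_{2d}$ for $d\ge3$ are not. In particular, $\SSos_{2d}\subsetneq\SPos_{2d}$ for $d\ge2$ and $\BSos_{2d}\subsetneq\BPos_{2d}$ for $d\ge3$.
\end{theorem}

The original proof uses higher Specht polynomials, partial symmetry reduction, Kostov's description of stably hyperbolic quartics, and the test set of Choi, Lam and Reznick for even symmetric sextics \cite{CLR}. It also shows that the duals of the sum of squares cones are spectrahedra, which ours does not. We rely only on the Tarski--Seidenberg theorem \cite[Sec.~2.2]{BCR}: a set defined from semialgebraic sets by a first-order formula over $\R$ is semialgebraic. Recall that a semialgebraic subset of $\R$ is a finite union of points and intervals.

\subsection{Sums of squares}
The idea is to treat $n$ as a real parameter. We use invariant Gram matrices, as in \cite{GP}, and the diagram matrices of the partition algebra (see \cite{HR}).

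\begin{proposition}\label{prop:sos}
The cone $\SSos_{2d}$ is semialgebraic.
\end{proposition}

\begin{proof}
Let $n\ge2d$, and let $v$ be the vector with entries $v_I=X_{i_1}\cdots X_{i_d}$ for $I=(i_1,\dots,i_d)\in[n]^d$. The symmetric group on $[n]$ permutes the index set $[n]^d$. Call a matrix \emph{invariant} if it commutes with this action. A symmetric sum of squares of degree $2d$ equals $v^\top Gv$ for a positive semidefinite matrix $G$, and by averaging we may take $G$ invariant. Then $C=G^{1/2}$ is invariant too, being a polynomial in $G$. So the symmetric sums of squares are exactly the forms $\|Cv\|^2$ with $C$ invariant.

For a set partition $\pi$ of $[2d]$, let $M_\pi$ be the matrix whose $(I,J)$ entry is $1$ if the $2d$-tuple $(I,J)$ is constant on each block of $\pi$, and $0$ otherwise. The $M_\pi$ span the invariant matrices. Indeed, the orbit of $(I,J)$ is determined by which of its entries coincide, and the $M_\pi$ arise from the indicator matrices of the orbits by a unitriangular transformation. Now consider
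\[
\langle M_\pi v,M_\rho v\rangle=\sum_{I,J,K}(M_\pi)_{IJ}(M_\rho)_{IK}\,v_Jv_K.
\]
The equalities imposed by $\pi$ and $\rho$ divide the $3d$ positions of $(I,J,K)$ into classes, and each class carries one free summation index. A class containing $r$ of the positions of $(J,K)$ contributes a factor $p_r$ if $r>0$, and a factor $n$ if $r=0$. The sum is therefore $n^{e(\pi,\rho)}p_{\la(\pi,\rho)}$, where $e(\pi,\rho)\ge0$ and $\la(\pi,\rho)\vdash2d$ do not depend on $n$.

Consequently $f\in V_{2d}$ is a sum of squares in $n\ge2d$ variables if and only if $n$ belongs to
\[
E_f=\Big\{t\in\R:\ f=\sum_{\pi,\rho}c_\pi c_\rho\,t^{e(\pi,\rho)}p_{\la(\pi,\rho)}\text{ for some real numbers }c_\pi\Big\}.
\]
This set is semialgebraic, so it contains all large integers if and only if it is unbounded above. The latter is a first-order condition on $f$.
\end{proof}

\subsection{Nonnegative forms}
Here we show that the cones can tell integers from non-integers. Let $\delta(z)$ be the distance from $z$ to $\Z$, and put $R(x)=\sum_ix_i^2(x_i-1)^2$. The next lemma is a variant of the rounding estimates of Debus and Schabert \cite[Sec.~2 and 3]{DS} and is proved in the same way.

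\begin{lemma}\label{lem:round}
If $x\in\R^n$ and $p_2(x)=t>0$, then $R(x)\ge\delta(t)^2/(36t)$.
\end{lemma}

\begin{proof}
Every real $z$ satisfies $\delta(z^2)\le6z^2|z-1|$. For $z\le\frac12$ this follows from $\delta(z^2)\le z^2$. For $z\ge\frac12$ it follows from $\delta(z^2)\le(z+1)|z-1|$ and $z+1\le6z^2$. By the subadditivity of $\delta$ and the Cauchy--Schwarz inequality,
\[
\delta(t)\le6\sum_ix_i^2|x_i-1|\le6\sqrt{t\,R(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
The first statement follows from Proposition \ref{prop:sos}, since $\BSos_{2d}$ is a linear section of $\SSos_{2d}$. For the second, let $t\ge1$ and define
\begin{align*}
f_t&=\sum_iX_i^2(tX_i-p_1)^2+(tp_2-p_1^2)^2=t^2p_4-2tp_3p_1+p_2p_1^2+(tp_2-p_1^2)^2,\\
g_t&=\sum_iX_i^2(tX_i^2-p_2)^2=t^2p_6-2tp_4p_2+p_2^3.
\end{align*}
Let $(\mathcal K,h_t)$ be $(\SPos_{2d},\,p_2^{d-2}f_t)$ with $d\ge2$, or $(\BPos_{2d},\,p_2^{d-3}g_t)$ with $d\ge3$. We claim that
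\begin{equation}\label{eq:integers}
\{t\ge1:\ h_t-\varepsilon p_2^d\in\mathcal K\text{ for some }\varepsilon>0\}=[1,\infty)\setminus\Z.
\end{equation}
The coefficients of $h_t$ are polynomials in $t$ and the right-hand side is not semialgebraic. So the claim implies that $\mathcal K$ is not semialgebraic.

If $t$ is an integer then $h_t$ vanishes at $(1,\dots,1)\in\R^t$, and no such $\varepsilon$ exists. Let $t\notin\Z$. By homogeneity it suffices to bound $f_t$ and $g_t$ below on the sphere $p_2(x)=t$ by a positive constant independent of $n$. For $g_t$ we may assume that all $x_i\ge0$, and then
\[
g_t(x)=t^2\sum_ix_i^2(x_i^2-1)^2\ge t^2R(x).
\]
For $f_t$ we may assume $p_1\ge0$, replacing $x$ by $-x$ if necessary. Then $(t^2-p_1^2)^2\ge t(p_1-t)^2$. Writing $t(x_i-1)=(tx_i-p_1)+(p_1-t)$, we obtain
\[
t^2R(x)\le2\sum_ix_i^2(tx_i-p_1)^2+2t(p_1-t)^2\le2f_t(x).
\]
By Lemma \ref{lem:round} both forms are at least $t\,\delta(t)^2/72>0$ on the sphere, which proves \eqref{eq:integers}.
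\end{proof}

\section{Tropicalization of the Vandermonde cell}\label{sec:trop}

In this section we recover the tropical theorem on which the original proof of Theorem \ref{thm:main} was based. We again use points whose coordinates and multiplicities grow like powers of one parameter.

The \emph{Vandermonde cell} $\cN_d$ is the closure of $\bigcup_n(p_1,\dots,p_d)(\R^n_{\ge0})$. Its \emph{tropicalization} $\trop(\cN_d)$ is the set of all limits of sequences $\log_{s_r}z^{(r)}$, where $z^{(r)}\in\cN_d\cap\R^d_{>0}$, $s_r\to\infty$, and logarithms are taken coordinatewise (see \cite{Ale}). The \emph{double hull} of a set is the smallest closed convex cone that contains it and is closed under coordinatewise maxima. Put $\mathbf1=(1,\dots,1)$ and $\balpha=(1,2,\dots,d)$.

\begin{theorem}[{\cite[Sec.~4]{ABDR}}]\label{thm:trop}
For $d\ge2$, the set $\trop(\cN_d)$ is the cone $Q\subset\R^d$ with facet-defining inequalities
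\begin{equation}\label{eq:Q}
y_{k-1}+y_{k+1}\ge2y_k\quad(1<k<d),\qquad dy_{d-1}\ge(d-1)y_d.
\end{equation}
It is the double hull of $\{\mathbf1,\balpha,-\balpha\}$. It is also the sum of the line $\R\balpha$ and the cone whose extreme rays are spanned by $\mathbf1$ and the vectors $w_t=(t-1,t-2,\dots,1,0,\dots,0)$ for $1<t<d$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we have $p_{k-1}p_{k+1}\ge p_k^2$ and $p_{d-1}^d\ge p_d^{d-1}$. These inequalities pass to the closure $\cN_d$, and taking logarithms gives $\trop(\cN_d)\subseteq Q$.

Conversely, let $y\in Q$. For $1\le i<d$, the line through $(i,y_i)$ and $(i+1,y_{i+1})$ has slope $v_i=y_{i+1}-y_i$ and intercept $u_i=y_i-iv_i$. The slopes are nondecreasing by \eqref{eq:Q}, so $y$ is the maximum of these lines:
\begin{equation}\label{eq:max}
y_k=\max_{1\le i<d}(u_i+kv_i)\qquad(1\le k\le d).
\end{equation}
All intercepts are nonnegative, because $u_{i-1}-u_i=i(v_i-v_{i-1})\ge0$ and $u_{d-1}=dy_{d-1}-(d-1)y_d\ge0$. For $s>1$, form a point $x$ by taking $\lceil s^{u_i}\rceil$ coordinates equal to $s^{v_i}$ for each $i$. Since $s^{u_i}\le\lceil s^{u_i}\rceil\le2s^{u_i}$, equation \eqref{eq:max} gives
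\[
s^{y_k}\le p_k(x)\le2(d-1)\,s^{y_k}.
\]
Hence $\log_sp_k(x)\to y_k$ as $s\to\infty$, and $y\in\trop(\cN_d)$.

The cone $Q$ contains $\mathbf1$ and $\pm\balpha$. It is closed under maxima, as each inequality in \eqref{eq:Q} has positive coefficients and a single variable on its right-hand side. By \eqref{eq:max}, every point of $Q$ is a maximum of vectors $u_i\mathbf1+v_i\balpha$ with $u_i\ge0$. So $Q$ is the stated double hull.

Finally, the $d-1$ linear forms $y_{k-1}-2y_k+y_{k+1}$ and $dy_{d-1}-(d-1)y_d$ vanish at $\balpha$, and their values at $w_2,\dots,w_{d-1},\mathbf1$ form the identity matrix. Thus $\balpha,w_2,\dots,w_{d-1},\mathbf1$ is a basis of $\R^d$ in which $Q$ becomes $\R\times\R_{\ge0}^{d-1}$. This gives the facets and the extreme rays.
\end{proof}

\end{document}
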